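# Poincaré series of monomial rings with coefficients, and the growth of multigraded resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund's formula computes the Poincaré series of the residue field of a monomial ring over a field. We extend it to ideals generated by monomials with arbitrary coefficients in an arbitrary noetherian local ring. We then express the Poincaré series of every multigraded module as a finite sum of series with nonnegative coefficients. Over a regular base this determines the growth of Betti numbers. In particular, the Bass numbers of every non-Gorenstein monomial ring grow exponentially. Finally, we show that the corresponding series for a pair of monomial quotients can be irrational.

## 1. Introduction

### 1.1 Previous results

Let $R=k[x_1,\dots,x_t]/I$, where $k$ is a field and $I$ is generated by monomials of degree at least 2. Backelin [Ba] proved that $P^R_k=\prod_i(1+x_iz)/b_R$ for a polynomial $b_R$. Berglund [Be] proved that

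$$b_R=1+\sum_{S\neq\emptyset} m_S\,(-z)^{c(S)+2}\,\widetilde H\big((\emptyset,S);k\big)(z). \tag{1}$$

Here $S$ runs over the lattice of saturated sets of minimal generators, and $m_S$ is the lcm of $S$. The number $c(S)$ counts the connected components of $S$, where two monomials are adjacent if they are not coprime.

Berglund, Blasiak and Hersh [BBH] reinterpreted (1) and simplified it in special cases. Stanton and Vylegzhanin [SV] used $b_R$ to compute the loop homology of polyhedral products. Lescot [Le] proved that $b_R$ is a common denominator for all finitely generated multigraded modules.

A common denominator does not determine growth, because poles may cancel or share a modulus. Avramov [Av, §4.3] asks whether Betti numbers are eventually nondecreasing, and whether they grow either polynomially or exponentially. The closest results I know are these.

- Positive answers are known for modules of finite complete intersection dimension [AGP] and, in the exponential case, over generalized Golod rings [Su].
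- Kimura [Ki] bounded the ratios of consecutive Betti numbers over every local ring. He also proved exponential growth of Bass numbers for non-Gorenstein **Cohen–Macaulay** quotients of Gorenstein local rings by monomials in a regular sequence. This answers a question of Huneke and of Jorgensen–Leuschke [JL] for those rings.
- Boocher, D'Alì, Grifo, Montaño and Sammartano [BDGMS] found the asymptotics of deviations for Golod rings and for edge ideals of claw-free graphs.

### 1.2 The formula with coefficients

Let $(A,\mathfrak m,k)$ be any noetherian local ring. Give $Q=A[x_1,\dots,x_t]$ its $\mathbb Z^t$-grading, with $A$ in degree $0$. We identify monomials with their multidegrees. A *monomial ring over $A$* is a ring

$$R=Q/(c_1m_1,\dots,c_sm_s),$$

where the $m_j\ne1$ are monomials, $c_j\in A$, and $c_j\in\mathfrak m$ whenever $m_j$ is a variable. Every nonzero multigraded quotient of $Q$ has this form over its degree $0$ part, once the variables that vanish are discarded. Put $\mathfrak n=(\mathfrak m,x_1,\dots,x_t)R$. For a monomial $u$ put $\mathfrak a_u=(c_j: m_j\mid u)$, so that $R_u\cong A/\mathfrak a_u$.

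Modules are finitely generated and multigraded. By a *finite complex* we mean a complex of multigraded modules whose total homology is finitely generated. For a finite complex $M$ write

$$P^R_M=\sum_{n,\alpha}\dim_k\operatorname{Tor}^R_n(M,k)_\alpha\,x^\alpha z^n=\sum_\alpha p_\alpha(z)\,x^\alpha,\qquad \beta_n(M)=\dim_k\operatorname{Tor}_n^R(M,k).$$

Define the power series $b_R$ by

$$P^R_k=\frac{P^A_k(z)\,\prod_{i=1}^t(1+x_iz)}{b_R}.$$

Fix a finite set $L$ of monomials $\ne 1$ that contains all $m_j$ and is closed under lcm. Let $\Pi$ be the set of subsets $N\subseteq L$ whose elements are pairwise coprime, including $N=\emptyset$. Put $N\le N'$ if each element of $N$ divides an element of $N'$, and put $m_N=\prod_{m\in N}m$.

We need a functorial model of $N\mapsto\bigotimes^{\mathbf L}_{m\in N}A/\mathfrak a_m$. Go up through $L$ by divisibility. At $m$, use Tate's method to adjoin a set $\Xi_m$ of exterior and polynomial variables of positive degrees, so that

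$$\Gamma_m=A[\Xi_l: l\in L,\ l\mid m]$$

is a dg algebra resolution of $A/\mathfrak a_m$. (If $\mathfrak a_m=A$, this means that $\Gamma_m$ is exact.) Put $\Gamma_N=\bigotimes_{m\in N}\Gamma_m$. Then $\Gamma_N\subseteq\Gamma_{N'}$ for $N\le N'$. Form the total complex

$$C(N)=\bigoplus_{p\ge0}\ \bigoplus_{N_0<\dots<N_p=N}\Sigma^p(\Gamma_{N_0}\otimes_Ak),$$

whose simplicial differential is the alternating sum of the deletions of $N_0,\dots,N_{p-1}$. It computes the homology of the pair $(\Pi_{\le N},\Pi_{<N})$ with coefficients in $\Gamma\otimes k$. Set

$$h_N(z)=\sum_n\dim_kH_n(C(N))\,z^n,\qquad h_m=h_{\{m\}}.$$

**Theorem 1.** *For every monomial ring $R$ over $A$,*

$$b_R=\sum_{N\in\Pi}(-z)^{|N|}\,m_N\,h_N(z). \tag{2}$$

*Moreover $h_m\in z\mathbb N[[z]]$ and $h_N=\prod_{m\in N}h_m$. If all $\mathfrak a_m$ have finite projective dimension, then $b_R$ is a polynomial. In particular, $P^R_k$ is rational whenever $A$ is regular.*

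For $A=k$, formula (2) reduces to (1); see §4.3. The coefficients $c_j$ are unrestricted, so the theorem covers non-monomial ideals and mixed characteristic.

For example, let $R=A[x,y]/(\mathfrak ax+\mathfrak by)$ for proper ideals $\mathfrak a,\mathfrak b$ of $A$. Then

$$b_R=(1-xz^2P^A_{\mathfrak a})(1-yz^2P^A_{\mathfrak b})-xyz\,P^A_C,$$

where $C$ is the cone of $A/\mathfrak a\otimes^{\mathbf L}_AA/\mathfrak b\to A/(\mathfrak a+\mathfrak b)$.

### 1.3 Modules and growth

For $m\in L$, $Y\subseteq L$ and $\nu\in\mathbb N^t$ put

$$w_m=z\,m\,h_m,\qquad Z_Y=\sum_{N\in\Pi,\ N\subseteq Y}(-1)^{|N|}\prod_{m\in N}w_m,\qquad L(\nu)=\{m\in L: m\mid x^\nu\}.$$

Theorem 1 says that $b_R=Z_L$.

Call $a\in\mathbb Z^t$ a *bound* for a finite complex $M$ if, for each $i$, the Koszul homology $H(x_i;M)$ vanishes in $x_i$-degrees greater than $a_i$. Bounds exist because $H(x_i;M)$ is finitely generated and killed by $x_i$.

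**Theorem 2.** *If $a$ is a bound for $M$, then*

$$P^R_M=\sum_{\alpha\le a}p_\alpha(z)\,x^\alpha\,\frac{Z_{L(a-\alpha)}}{Z_L}. \tag{3}$$

*The sum is finite, and each quotient $Z_{L(\nu)}/Z_L$ has nonnegative coefficients.*

Over a field, the denominator in (3) is Lescot's. The new point is that the summands cannot cancel.

Now let $A$ be regular. The *components of $R$* are the connected components of the graph on $\{m\in L:h_m\ne0\}$ in which non-coprime monomials are adjacent. A *hypersurface component* is one of the form $\{m\}$ with $h_m=z$. For a component $Y$, let $1/\gamma_Y$ be the least modulus of a root of $Z_Y(1,\dots,1,z)$.

Given $M$ and a bound $a$, call $Y$ *active at $\alpha\le a$* if $p_\alpha\neq0$ and $Y\not\subseteq L(a-\alpha)$. Let $\gamma$ be the largest $\gamma_Y$ of an active component, with $\gamma=0$ if there is none. Let $d+1$ be the largest number of components with $\gamma_Y=\gamma$ that are active at a single $\alpha$.

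**Theorem 3.** *Let $A$ be regular. A hypersurface component has $\gamma_Y=1$. Every other component has $\gamma_Y>1$, and $1/\gamma_Y$ is a simple root of $Z_Y(1,\dots,1,z)$ and the only root of that modulus. For a finite complex $M$:*

1. *$\gamma=0$ if and only if $\operatorname{pd}_RM<\infty$.*
2. *If $\gamma=1$, then $R=R'/(\text{a regular sequence})$ for a ring $R'$ with $\operatorname{pd}_{R'}M<\infty$.*
3. *If $\gamma>1$, then $\beta_n(M)=q(n)\gamma^n+O(\delta^n)$, where $0<\delta<\gamma$ and $q$ is a polynomial of degree $d$ with positive leading coefficient.*

Bass numbers and deviations of $R$ will mean those of $R_{\mathfrak n}$.

**Corollary 4.** *Let $R$ be a monomial ring over a regular local ring.*

- **(a)** *The Betti numbers of every multigraded module are eventually nondecreasing. They are either polynomially bounded or asymptotic to $cn^d\gamma^n$ with $c>0$ and $\gamma>1$.*
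- **(b)** *Suppose $R$ has a single component $Y$, which is not a hypersurface component. Then every multigraded module of infinite projective dimension satisfies $\beta_n(M)\sim c_M\gamma_Y^n$ with $c_M>0$. If $M,M'$ are multigraded and $\operatorname{Tor}^R_n(M,M')=0$ for $n\gg0$, then one of them has finite projective dimension.*
- **(c)** *If $R$ is not Gorenstein, its Bass numbers are asymptotic to $cn^d\gamma^n$ with $c>0$ and $\gamma>1$. The same holds for every non-Gorenstein quotient of a Gorenstein local ring by monomials in a regular sequence.*
- **(d)** *If $R$ is not a complete intersection, its deviations satisfy $\varepsilon_n\sim r\gamma^n/n$. Here $\gamma=\max_Y\gamma_Y$, and $r$ is the number of components attaining the maximum.*

For $A=k$, the hypothesis of (b) says that there are at least two minimal generators and that their graph is connected. Part (c) removes the Cohen–Macaulay hypothesis from Kimura's exponential growth theorem and replaces bounds by an asymptotic formula.

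The residue field cannot be replaced by a second multigraded module.

**Theorem 5.** *Let $k$ be any field and*

$$R=k[u,v,p,q,y_1,y_2]\big/\big((y_1,y_2)^2+y_1(pu,pv)+y_2(pu,qv,pq)\big).$$

*Put $M=R/(y_1,y_2)$ and $M'=R/\big((y_1,y_2,p,q)+(u,v)^2\big)$. Then the series $\sum_n\dim_k\operatorname{Tor}^R_n(M,M')\,z^n$ is algebraic but not rational.*

## 2. A resolution indexed by $\Pi$

Suppose given graded free $A$-modules $E_m$, for $m\in L$, concentrated in positive degrees. Let $\Lambda$ be the free graded-commutative $A$-algebra on their direct sum. Inside $\Lambda$ put

$$E_N=\bigotimes_{m\in N}E_m,\qquad B_N=\bigoplus_{N'\le N}E_{N'},\qquad B_m=B_{\{m\}},\qquad B_{<m}=\bigoplus_{N<\{m\}}E_N.$$

Since $\Pi_{\le N}\cong\prod_{m\in N}\Pi_{\le\{m\}}$, we have $B_N=\bigotimes_{m\in N}B_m$. A derivation $\partial$ with $\partial E_m\subseteq B_m$ for all $m$ satisfies $\partial E_N\subseteq B_N$. It therefore preserves every $B_N$ and every $B_{<m}$.

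**Lemma 2.1.** *One can choose the $E_m$, of finite rank in each degree, and a dg algebra differential $\partial$ on $\Lambda$, such that for each $m\in L$:*

1. *$\partial E_m\subseteq\mathfrak mE_m+B_{<m}$;*
2. *$B_m$ is a free resolution of $A/\mathfrak a_m$.*

*If all $\mathfrak a_m$ have finite projective dimension, each $E_m$ has finite total rank.*

*Proof.* Induct on divisibility. The complex $B_{<m}$ involves only proper divisors $l\in L$ of $m$, so it is already defined. Its $H_0$ is $A/\sum_l\mathfrak a_l$.

Let a basis of $(E_m)_1$ map to lifts of minimal generators of $\mathfrak a_m/\sum_l\mathfrak a_l$. For $n\ge1$, let a basis of $(E_m)_{n+1}$ map to cycles whose classes minimally generate $H_n(B_{<m}\oplus(E_m)_{\le n})$. This gives (2).

Suppose $e+e'$ is a cycle, with $e\in(E_m)_n$ and $e'\in B_{<m}$. Then $\partial e=-\partial e'$ gives a relation among the minimal generators used to define $(E_m)_n$. Hence $e\in\mathfrak mE_m$, which gives (1).

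Under the last hypothesis, $B_{<m}$ is perfect by induction, and $B_m$ is perfect by (2). So the minimal complex $B_m/B_{<m}=E_m$ is perfect, and hence bounded. ∎

**Lemma 2.2.** *We have $h_N=\sum_n\operatorname{rank}(E_N)_n\,z^n$.*

*Proof.* We construct a dg algebra map $\varphi:\Lambda\to A[\Xi_l:l\in L]$ with $\varphi(E_m)\subseteq\Gamma_m$, by induction on $m$ and on degree. For a basis element $e\in E_m$, the element $\varphi(\partial e)$ lies in $\mathfrak a_m$ or is a cycle of positive degree in $\Gamma_m$. It is therefore a boundary in $\Gamma_m$, and we let $\varphi(e)$ be a preimage.

Each $B_m\to\Gamma_m$ is a comparison of free resolutions. Hence the maps $B_N\to\Gamma_N$ are homotopy equivalences, and they commute with the inclusions. So we may compute $H(C(N))$ with $B$ in place of $\Gamma$.

The resulting complex is the sum of the spaces $\Sigma^pE_{N'}\otimes k$ over all $N'\le N_0<\dots<N_p=N$. Filter it by $N'$, using a linear extension of $\Pi$. By Lemma 2.1(1), the internal differential vanishes on the quotients. The quotient at $N'$ is thus $E_{N'}\otimes k$ tensored with the relative chains of the order complexes of $[N',N]$ and $[N',N)$.

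For $N'<N$, both order complexes are cones with apex $N'$, so this quotient is exact. For $N'=N$ it is $E_N\otimes k$. ∎

These lemmas prove all of Theorem 1 except (2).

Now consider the subcomplex

$$T=\bigoplus_{N\in\Pi}m_NQ\otimes_AE_N\ \subseteq\ Q\otimes_A\Lambda.$$

Its part of multidegree $u$ is $B_l$, where $l$ is the largest element of $L$ dividing $u$; in this case $\mathfrak a_u=\mathfrak a_l$. If no element of $L$ divides $u$, that part is $A$ and $\mathfrak a_u=0$. Hence **$T$ is a $Q$-free resolution of $R$.**

In particular $H(x_i;R)=H(T/x_iT)$, so the exponent vector of $\operatorname{lcm}L$ is a bound for $R$.

## 3. Removing one variable

The next lemma is a form of the inductive method of Backelin and Lescot. We prove it directly over $A$.

Fix $x=x_i$. Let $S\subseteq R$ be the subring of $x$-degree $0$. It is a monomial ring over $A$ in the other variables, and $S\cong R/xR$. The ideal $J=(0:_Rx)$ is a finitely generated $S$-module. Put $W=xz^2P^S_J$.

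**Lemma 3.1.** *We have $b_R=b_S(1-W)$. If $a$ is a bound for $M$, then every multidegree occurring in $b_RP^R_M$ is at most $a$.*

*Proof.* Let $K$ be the Koszul complex on $x$ over $R$, and let $X$ be the minimal $S$-free resolution of $k$. Tensor the homology triangle $\Sigma J(-x)\to K\to S$ with $X$ over $S$. This gives a triangle of $R$-complexes

$$\Sigma J(-x)\otimes_SX\longrightarrow K\otimes_SX\longrightarrow k.$$

The ring $R$ acts on the first term through $R\to S$. If $F$ is the minimal $S$-free resolution of $J$, then $J\otimes_SX\simeq F\otimes_Sk$ is a direct sum of shifts of $k$. The middle term is a complex of free $R$-modules.

Apply $M\otimes^{\mathbf L}_R-$. The homologies of the three terms have generating series

$$xzP^S_JP^R_M,\qquad P^S_{K\otimes M},\qquad P^R_M.$$

Let $U$ be the series of the image of the first homology in the second. The long exact sequence gives $P^R_M=(P^S_{K\otimes M}-U)+z(xzP^S_JP^R_M-U)$. That is,

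$$(1-W)P^R_M=P^S_{K\otimes M}-(1+z)U,\qquad 0\preccurlyeq U\preccurlyeq P^S_{K\otimes M}, \tag{4}$$

where $\preccurlyeq$ denotes coefficientwise inequality.

Take $M=S$. Then $P^S_{K\otimes S}=1+xz$. Since $x\neq0$ in $R$, we also have $P^R_S\equiv1+xz \pmod{z^2}$. So (4) forces $U=0$, and $P^R_S=(1+xz)/(1-W)$.

Tensoring the minimal $R$-free resolution of $S$ with $X$ over $S$ gives the minimal $R$-free resolution of $k$. Thus $P^R_k=P^R_SP^S_k$, which is Herzog's retract formula [He]. It follows that $b_R=b_S(1-W)$.

For general $M$, equation (4) now reads

$$b_RP^R_M=b_S\big(P^S_{K\otimes M}-(1+z)U\big).$$

As an $S$-complex, $K\otimes M$ splits according to $x$-degree, and its parts of degree greater than $a_i$ are exact. So the right side has $x$-degree at most $a_i$. This holds for every $i$. ∎

## 4. Proof of Theorem 1

We follow Berglund in first working in squarefree multidegrees and then using polarization [Fr].

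### 4.1 The squarefree case

Assume that $L$ consists of squarefree monomials. We induct on $t$, the case $t=0$ being trivial. By Lemma 3.1 with $M=R$, only squarefree multidegrees occur in $b_R$. So it suffices to prove (2) modulo $(x_1^2,\dots,x_t^2)$. We write $\equiv$ for this congruence.

Take $x=x_t$ in §3. Split $L=L_0\sqcup L_1$, where $L_1$ consists of the multiples of $x$. Superscripts will denote $x$-degree. Since $R^1\cong(S/J^0)(-x)$, we have

$$W\equiv xz^2P^S_{J^0}=z\,(P^S_{R^1}-x).$$

We claim that

$$P^S_{R^1}\equiv x+\sum_{m\in L_1}m\,h_m. \tag{5}$$

Let $\mathcal T\subseteq Q\otimes_A\Lambda$ be the $Q$-subalgebra generated by the modules $mE_m$. It is a dg subalgebra, and it is free graded-commutative on these modules. It agrees with $T$ in squarefree multidegrees. So $\mathcal T^0\to S$ and $\mathcal T^1\to R^1$ are quasi-isomorphisms in those multidegrees.

As a graded $\mathcal T^0$-module,

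$$\mathcal T^1=\mathcal T^0\otimes_A\Big(Ax\oplus\bigoplus_{m\in L_1}mE_m\Big).$$

Put $G=S\otimes_{\mathcal T^0}\mathcal T^1$, a complex of free $S$-modules. Filter $\mathcal T^1$ and $G$ by the homological degree of the basis elements. On the quotients, the map $\mathcal T^1\to G$ is a sum of copies of $\mathcal T^0\to S$, with multidegrees shifted by elements of $\mathbb N^t$. Hence $\mathcal T^1\to G$ is a quasi-isomorphism in squarefree multidegrees, and so is $G\to R^1$.

The homology of the cone of $G\to R^1$ therefore lies in non-squarefree multidegrees. This remains true after tensoring with $X$, whose multidegrees lie in $\mathbb N^t$. So $G\otimes_Sk$ computes $\operatorname{Tor}^S(R^1,k)$ in squarefree multidegrees.

It remains to see that $G$ is minimal. For $m\in L_1$ and $e\in E_m$, the element $\partial(me)$ is a sum of a term in $\mathfrak m\cdot mE_m$ and terms in $mE_N$ with $N<\{m\}$. There are three possibilities for $N$.

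- If $N$ meets $L_0$, the term has a factor of positive homological degree in $\mathcal T^0$. It vanishes in $G$.
- If $N=\{l\}$ with $l\in L_1$, its coefficients are multiples of $m/l\in\mathfrak n$.
- If $N=\emptyset$, the term is $c\,(m/x)\cdot x$ with $c\in\mathfrak a_m$. Here $c\,m/x\in\mathfrak n$, because $\mathfrak a_x\subseteq\mathfrak m$.

So $G$ is minimal, and Lemma 2.2 gives (5).

By Lemma 3.1 and induction,

$$b_R\equiv Z_{L_0}\Big(1-\sum_{m\in L_1}w_m\Big)\equiv Z_L.$$

The last step holds because a product of squarefree monomials is squarefree exactly when they are pairwise coprime.

### 4.2 The general case

Choose $d_i\ge1$ bounding the exponents of $x_i$ in $L$. Put $\widetilde Q=A[x_{ij}:1\le i\le t,\ 1\le j\le d_i]$. Polarization sends $x^\alpha$ to $\prod_i\prod_{j\le\alpha_i}x_{ij}$. It preserves and reflects divisibility and coprimality, and it commutes with lcm.

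Let $\widetilde R$ be defined by the polarized monomials with the same coefficients $c_j$. It has the same $\Pi$, the same ideals $\mathfrak a_m$ and the same $h_N$ as $R$. We may use the same $\Lambda$ for both rings. The resulting resolution $\widetilde T$ satisfies $\widetilde T\otimes_{\widetilde Q}Q=T$ under $x_{ij}\mapsto x_i$.

Thus $\operatorname{Tor}^{\widetilde Q}_{>0}(\widetilde R,Q)=0$. So the elements $x_{ij}-x_{i1}$, for $j\ge2$, form a regular sequence on $\widetilde R$. They are also part of a minimal generating set of its homogeneous maximal ideal.

Give $x_{ij}$ the multidegree of $x_i$. Factoring out one such element $\ell$ divides the Poincaré series of $k$ by $1+x_iz$. Indeed, let $\mathfrak q$ be the homogeneous maximal ideal at that stage. Reducing its minimal resolution modulo $\ell$ gives the minimal resolution of $\mathfrak q/\ell\mathfrak q\cong\mathfrak q/(\ell)\oplus k(-x_i)$, and the assertion follows.

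Hence $b_R$ is the image of $b_{\widetilde R}$ under $x_{ij}\mapsto x_i$. Now (2) follows from §4.1. ∎

### 4.3 Recovering Berglund's formula

Let $A=k$, and let $L$ consist of the lcms of nonempty sets of minimal generators. Then $\Gamma_N$ is exact for $N\neq\emptyset$. So only chains starting at $\emptyset$ contribute to $H(C(N))$, and

$$h_N=z^2\,\widetilde H\big((\emptyset,N)_\Pi;k\big)(z)\qquad(N\ne\emptyset).$$

Consider the generators that divide some element of $N$, and let $\kappa(N)$ be the set of lcms of their connected components. The map $\kappa$ is order-preserving and idempotent. It satisfies $\kappa(N)\le N$ and sends nonempty sets to nonempty sets. Its fixed points form Berglund's lattice of saturated sets $S$, with $|N|=c(S)$ and $m_N=m_S$.

If $\kappa(N)\ne N$, the inequalities $N'\ge\kappa(N')\le\kappa(N)$ contract the interval $(\emptyset,N)_\Pi$. Otherwise $\kappa$ is a deformation retraction of this interval onto Berglund's interval $(\emptyset,S)$. So (2) becomes (1).

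This also shows that $h_m=z$ for each generator $m$, and that $h_m=0$ unless $m$ is the lcm of a connected set of generators. The components of $R$ therefore correspond to those of the graph of generators. Hypersurface components correspond to isolated generators.

## 5. Proof of Theorem 2

The multidegrees of $P^R_M$ are bounded below, so the sum in (3) is finite. By Lemma 3.1, the series $Z_LP^R_M$ equals its own truncation to multidegrees at most $a$.

A product of pairwise coprime monomials divides $x^\nu$ exactly when each factor does. So the truncation of $Z_L$ to multidegrees at most $\nu$ is $Z_{L(\nu)}$. This proves (3).

Positivity is a case of the next lemma. It is classical in the theory of heaps and independence polynomials [CF, Vi, SS].

**Lemma 5.1.** *If $Y'\subseteq Y\subseteq L$, then $Z_{Y'}/Z_Y\succcurlyeq1$.*

*Proof.* For $m\in Y$, let $Y^m$ be the set of elements of $Y$ coprime to $m$. Separating the terms that contain $m$ gives

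$$Z_Y=Z_{Y\setminus m}\,(1-f),\qquad f=w_m\,Z_{Y^m}/Z_{Y\setminus m}. \tag{6}$$

Induct on $|Y|$. If $Y'\ne Y$, choose $m\in Y\setminus Y'$. By induction $f\succcurlyeq0$, and $f$ is divisible by $z$. Hence

$$Z_{Y'}/Z_Y=(Z_{Y'}/Z_{Y\setminus m})\,(1-f)^{-1}\succcurlyeq1. \qquad ∎$$

## 6. Growth

Let $A$ be regular. In all generating series of this section we set $x_1=\dots=x_t=1$. The $w_m$ are then polynomials in $z^2\mathbb N[z]$.

Let $\rho_Y$ be the radius of convergence of $1/Z_Y$, that is, the least modulus of a root of $Z_Y$. Thus $\rho_\emptyset=\infty$. By Lemma 5.1, $\rho_Y\le\rho_{Y'}$ whenever $Y'\subseteq Y$.

The next lemma is a weighted version of known results on independence polynomials [GS, SS, Cs].

**Lemma 6.1.** *Let $Y\subseteq\{m:h_m\ne0\}$ be nonempty and connected. Then $\rho_Y$ is a simple root of $Z_Y$, and $\rho_Y<\rho_{Y'}$ for all $Y'\subsetneq Y$. If $\zeta$ is a root with $|\zeta|=\rho_Y$, then $(\zeta/\rho_Y)^n=1$ for every exponent $n$ occurring in some $w_m$ with $m\in Y$.*

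*Proof.* Induct on $|Y|$. Fix any $m\in Y$ and put $\rho'=\rho_{Y\setminus m}$. The series $f$ of (6) converges for $|z|<\rho'$, and $f\succcurlyeq w_m\neq0$.

We claim that $f(z)\to\infty$ as $z\uparrow\rho'$. This is clear if $Y=\{m\}$. Otherwise

$$f=w_m\prod_C Z_{C\cap Y^m}/Z_C,$$

where $C$ runs over the connected components of $Y\setminus m$, and $\rho'=\min_C\rho_C$. Since $Y$ is connected, each $C\cap Y^m$ is a proper subset of $C$. By induction, the factor indexed by $C$ has a pole at $\rho_C$. All these factors are at least $1$ on $(0,\rho')$, which proves the claim.

So there is $\rho\in(0,\rho')$ with $f(\rho)=1$. Nonnegativity of the coefficients gives $f'(\rho)>0$, and $|f(z)|<1$ for $|z|<\rho$. By (6), $\rho_Y=\rho$ is a simple root and $\rho_Y<\rho_{Y\setminus m}$.

A root $\zeta$ of modulus $\rho$ satisfies $f(\zeta)=f(\rho)$. This forces $(\zeta/\rho)^n=1$ for all exponents $n$ of $f$, and these include the exponents of $w_m$. Since $m$ was arbitrary, the lemma follows. ∎

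**Lemma 6.2.** *If $Y$ is a component but not a hypersurface component, then $\rho_Y<1$, and $\rho_Y$ is the only root of $Z_Y$ of that modulus.*

*Proof.* For $m\in Y$ we have $\rho_Y\le\rho_{\{m\}}\le1$. By Lemma 6.1, $\rho_Y=1$ only if $Y=\{m\}$ and $w_m$ is a single power of $z$.

Let $R_Y$ be the $A$-subalgebra of $R$ generated by the variables occurring in $Y$. By Theorem 1, its Poincaré series is $(1+z)^e/Z_Y$, where $e$ is its embedding dimension.

Recall that the deviations of a local ring are defined by

$$P_k=\prod_{i\ge1}\frac{(1+z^{2i-1})^{\varepsilon_{2i-1}}}{(1-z^{2i})^{\varepsilon_{2i}}}.$$

The ring is regular if and only if $\varepsilon_2=0$. It is a complete intersection if and only if $\varepsilon_3=0$, and then $\varepsilon_n=0$ for all $n\ge3$ [Av, §7.3]. Comparing coefficients for $R_Y$ gives

$$\sum_{m\in Y}w_m=\varepsilon_2z^2+\varepsilon_3z^3+O(z^4).$$

If $\varepsilon_3=0$, then $Z_Y=(1-z^2)^{\varepsilon_2}$, so $\rho_Y=1$. The first paragraph then forces $Y=\{m\}$ and $w_m=z^2$, which we have excluded.

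So $\varepsilon_3\ne0$, and hence $\varepsilon_2\neq0$. Both exponents $2$ and $3$ occur. The first paragraph gives $\rho_Y<1$, and Lemma 6.1 gives uniqueness. ∎

**Lemma 6.3.** *For a finite complex $M$, each $p_\alpha(z)$ is a Laurent polynomial.*

*Proof.* Let $F$ be the minimal $R$-free resolution of $M$, and put $F^{(\nu)}=(F\otimes_RA)_\nu$. This is a minimal complex of free $A$-modules, with rank series $p_\nu$.

The strand $F_\alpha$ has bounded homology. It has a finite filtration with quotients $F^{(\nu)}\otimes_AR_{\alpha-\nu}$ for $\nu\le\alpha$. By induction on $\alpha$, the quotients with $\nu\ne\alpha$ are bounded. So $F^{(\alpha)}$ has bounded homology. Since $A$ is regular, $F^{(\alpha)}$ is bounded. ∎

**Lemma 6.4.** *We have $R=R'/(g_1,\dots,g_c)$, where $g_1,\dots,g_c$ is a regular sequence and $R'$ is a monomial ring over $A$. The components of $R'$ are the non-hypersurface components of $R$.*

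*Proof.* Let $\{l_1\},\dots,\{l_c\}$ be the hypersurface components. Let $e_j$ generate $E_{l_j}$, and put $g_j=l_j\,\partial e_j\in Q$. Let $L'$ be the set of elements of $L$ coprime to every $l_j$. Let $R'$ be the quotient of $Q$ by those terms $c_jm_j$ with $m_j\in L'$, and let $T'$ be its resolution from §2, built on $L'$.

Every $m$ with $E_m\ne0$ is one of the $l_j$ or lies in $L'$. Hence $T=T'\otimes_QK(g_1,\dots,g_c)$, where $K$ denotes the Koszul complex. So the Koszul complex of the $g_j$ over $R'$ resolves $R$. ∎

### Proof of Theorem 3

The assertions about components follow from Lemmas 6.1 and 6.2. Since $Z$ is multiplicative over components, (3) becomes

$$\sum_n\beta_n(M)z^n=\sum_{\alpha\le a}p_\alpha(z)\prod_{Y\text{ active at }\alpha}\frac{Z_{Y\cap L(a-\alpha)}}{Z_Y}. \tag{7}$$

If $\gamma=0$, this is a Laurent polynomial by Lemma 6.3.

Suppose $\gamma\ge1$, and put $\rho=1/\gamma$. By Lemma 6.1, the factor indexed by $Y$ has a simple pole at $\rho_Y$. By Lemma 5.1, it is at least $1$ on $(0,\rho_Y)$. Also $p_\alpha(\rho)>0$ whenever $p_\alpha\neq0$.

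So the order of the pole of a nonzero summand at $\rho$ is the number of its factors with $\rho_Y=\rho$. All summands are nonnegative on $(0,\rho)$. Therefore (7) has a pole of order exactly $d+1$ at $\rho$. This proves (1).

If $\gamma>1$, Lemma 6.2 shows that there is no other pole with $0<|z|\le\rho$. Partial fractions give (3).

If $\gamma=1$, take $R'$ as in Lemma 6.4. The change of rings spectral sequence gives $P^{R'}_M\preccurlyeq(1+z)^cP^R_M$. So $P^{R'}_M$ converges for $0<|z|<1$. Since $R'$ has no hypersurface component, (1) and (3) applied over $R'$ give $\operatorname{pd}_{R'}M<\infty$. ∎

### Proof of Corollary 4

**(a)** If $\gamma>1$, use Theorem 3(3). Otherwise $M_{\mathfrak n}$ has finite complete intersection dimension. The Betti numbers of such a module are polynomially bounded, and they are eventually constant or eventually strictly increasing [AGP, §§5, 7].

**(b)** Every finite complex of infinite projective dimension has $\gamma=\gamma_Y$ and $d=0$. This gives the asymptotic formula.

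If the Tor modules eventually vanish, then $M\otimes_R^{\mathbf L}M'$ is a finite complex with Poincaré series $P^R_MP^R_{M'}$. This series has at most a simple pole at $\rho_Y$. So $M$ and $M'$ cannot both have infinite projective dimension.

**(c)** Factoring out a regular sequence only shifts Bass numbers. By Lemma 6.4 we may assume that $R$ has no hypersurface component.

The complex $D=\mathbf R\mathrm{Hom}_Q(R,Q)$ is a multigraded dualizing complex. Its Betti numbers are, up to a shift, the Bass numbers of $R$. If $R$ is not Gorenstein, infinitely many of them are nonzero, and Theorem 3(3) applies.

For the second statement we use [AFL]. If $G\to G'$ is a surjection of local rings of finite projective dimension, the Bass series of $G'$ is the product of those of $G$ and of the dg algebra $k\otimes^{\mathbf L}_GG'$.

For monomials in a regular sequence, the Taylor complex is a dg algebra resolution [Ge]. Its reduction to $k$ depends only on $k$ and on the exponents of the monomials. So for $G$ Gorenstein, the Bass series of $G'$ is a shift of that of the corresponding monomial ring over $k$.

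**(d)** By Lemma 6.4, some component has $\gamma_Y>1$. Take logarithms in the product defining the deviations and apply Möbius inversion, as in [BDGMS]. For $n\ge2$ this gives

$$n\,\varepsilon_n=(-1)^n\sum_{j\mid n}\mu(n/j)\sum_\zeta(-\zeta)^{-j},$$

where $\zeta$ runs over the roots of $Z_L$ with multiplicity. By Theorem 3, the only root of least modulus is $1/\gamma$, and it has multiplicity $r$. Hence $n\varepsilon_n\sim r\gamma^n$. ∎

**Remark.** The multigrading is needed in (b). The ring

$$k[a,b,c,d]/(a^2,b^2,c^2,d^2,ac,ad,bd)$$

has a connected graph of generators and has length 8. The forms $a+b+c+d$ and $a-b+c-d$ have product zero, and each generates an ideal of length 4. So each generates the annihilator of the other, and the quotient by either has all Betti numbers equal to 1.

## 7. Proof of Theorem 5

Notation in this section is independent of the earlier sections. The example is modelled, through the BGG correspondence, on tensor powers of $\Omega k\oplus\Omega^{-1}k$ in modular representation theory; compare [BS].

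**Step 1: reduction to two variables.** Put $S=k[u,v]$, $\mathfrak p=(u,v)$ and $P=S[p,q]$. Then $R$ is the trivial extension $P\ltimes V$, where

$$V=P/(pu,pv)\ \oplus\ P/(pu,qv,pq).$$

Also $M=P$ and $M'=S/\mathfrak p^2$.

Let $F$ be the minimal $P$-free resolution of $V$. The map $P\ltimes F\to R$ is a quasi-isomorphism of dg algebras. In the normalized bar construction of $P\ltimes F$ over $P$, with coefficients in $M$ and $M'$, all multiplication terms vanish. Hence

$$M\otimes^{\mathbf L}_RM'\simeq\bigoplus_{n\ge0}(\Sigma F)^{\otimes_P n}\otimes_PM'.$$

Let $X=(S\to S^2)$ be the minimal resolution of $\mathfrak p$, and let $Y=\Sigma X^*=(S^2\to S)$. Both lie in degrees 1 and 0. The syzygies of $(pu,pv)$ have basis $(v,-u)$. Those of $(pu,qv,pq)$ have basis $(-q,0,u)$ and $(0,-p,v)$. Setting $p=q=0$ gives

$$F\otimes_PS\cong S^2\oplus\Sigma S^2\oplus\Sigma X\oplus\Sigma Y.$$

For a bounded minimal complex $Z$ of finite graded free $S$-modules, put

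$$g(Z)=\sum_i\dim_kH_i(Z\otimes_S M')\,z^i,\qquad r(Z)=\sum_i\operatorname{rank}(Z_i)\,z^i.$$

Let $\mathcal P$ be the series in the theorem. Put $c=1-2z-2z^2$ and $s=z^2/c$. Expanding the tensor powers gives

$$c\,\mathcal P=\sum_{a,b\ge0}\binom{a+b}{a}s^{a+b}\,g(X^{\otimes a}\otimes Y^{\otimes b}). \tag{8}$$

**Step 2: the tensor products.** Let $K$ be the Koszul complex on $u,v$. Write $Z\approx Z'$ if $Z$ and $Z'$ are isomorphic up to direct summands that are shifts of $K$.

The minimal complex $Z\otimes K$ is quasi-isomorphic to $Z\otimes k$, so it is a sum of shifts of $K$. Thus $\approx$ is compatible with tensor products. It is also compatible with duals, since $K$ is self-dual up to a shift.

Let $X_n=(S^n\to S^{n+1})$ be the minimal resolution of $\mathfrak p^n$. We have $\operatorname{Tor}^S_{>0}(\mathfrak p^n,\mathfrak p)=0$. The kernel of $\mathfrak p^n\otimes\mathfrak p\to\mathfrak p^{n+1}$ is $\operatorname{Tor}^S_1(\mathfrak p^n,k)=k^n$. It lies in the generating degree $n+1$, so it is a direct summand. Hence $X_n\otimes X\approx X_{n+1}$, and therefore

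$$X^{\otimes n}\approx X_n,\qquad Y^{\otimes n}\approx\Sigma^nX_n^*.$$

The unit $S\to X\otimes X^*$ is split by the trace, since $X$ has Euler characteristic 1. We have $\operatorname{Hom}_S(\mathfrak p,\mathfrak p)=S$ and $\operatorname{Ext}^1_S(\mathfrak p,\mathfrak p)=k^2$. So the complementary summand has homology $k^2$ in a single degree, and it is a shift of $K\oplus K$. Therefore

$$X\otimes Y\approx\Sigma S.$$

**Step 3: the lengths.** Put $\delta(Z)=g(Z)-\frac{1+2z}{1+z}\,r(Z)$. Since $g(K)=1+3z+2z^2$, we have $\delta(K)=0$. So $\delta$ is invariant under $\approx$.

For $n\ge1$, the differentials of $X_n\otimes M'$ and $X_n^*\otimes M'$ have $k$-ranks $n$ and $n+1$ respectively. This gives

$$g(X_n)=(2n+3)+2nz,\qquad \delta(X_n)=n+\frac{2+z}{1+z}\qquad(n\ge0),$$

$$g(\Sigma^nX_n^*)=z^{n-1}\big((2n-1)+(2n+2)z\big),\qquad \delta(\Sigma^nX_n^*)=z^{n-1}\Big(n-\frac1{1+z}\Big)\qquad(n\ge1).$$

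By Step 2, for all $a,b\ge0$,

$$\delta(X^{\otimes a}\otimes Y^{\otimes b})=z^b\Big(a-b+\frac{2+z}{1+z}+\frac{1+z}{z}\max(b-a-1,0)\Big).$$

Also $r(X^{\otimes a}\otimes Y^{\otimes b})=(2+z)^a(1+2z)^b$. In (8), every contribution except the one involving the maximum sums to a rational function. So $c\,\mathcal P-\frac{1+z}{z}\Phi\in\mathbb Q(z)$, where

$$\Phi=\sum_{a,b\ge0}\binom{a+b}{a}s^a(sz)^b\max(b-a-1,0).$$

**Step 4: irrationality.** Put $\Delta=\sqrt{1-4s^2z}$ and $\theta=(1-\Delta)/(2s)$. For $j\ge0$, the standard Catalan identity gives

$$\sum_{a\ge0}\binom{2a+j}{a}s^a(sz)^{a+j}=\frac{\theta^j}{\Delta}.$$

Multiplying by $j-1$ and summing over $j\ge2$ yields

$$\Phi=\frac{\theta^2}{(1-\theta)^2\,\Delta}.$$

So $\mathcal P$ is algebraic. The polynomial $c^2\Delta^2=c^2-4z^5$ has odd degree, so $\Delta\notin\mathbb Q(z)$.

If $\Phi$ were rational, it would be invariant under $\Delta\mapsto-\Delta$. With $\theta'=(1+\Delta)/(2s)$, this would give

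$$\Big(\frac{\theta}{1-\theta}\Big)^2+\Big(\frac{\theta'}{1-\theta'}\Big)^2=0.$$

But both terms are positive for small real $z>0$. Hence $\mathcal P$ is not rational. ∎

## References

- [Av] L. L. Avramov, *Infinite free resolutions*, in: Six lectures on commutative algebra, Progr. Math. 166, Birkhäuser, 1998, 1–118.
- [AFL] L. L. Avramov, H.-B. Foxby, J. Lescot, *Bass series of local ring homomorphisms of finite flat dimension*, Trans. Amer. Math. Soc. 335 (1993).
- [AGP] L. L. Avramov, V. Gasharov, I. Peeva, *Complete intersection dimension*, Publ. Math. IHÉS 86 (1997).
- [Ba] J. Backelin, *Les anneaux locaux à relations monomiales ont des séries de Poincaré–Betti rationnelles*, C. R. Acad. Sci. Paris 295 (1982), 607–610.
- [BS] D. Benson, P. Symonds, *The non-projective part of the tensor powers of a module*, J. London Math. Soc. 101 (2020).
- [Be] A. Berglund, *Poincaré series of monomial rings*, J. Algebra 295 (2006), 211–230; arXiv:math/0412282.
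- [BBH] A. Berglund, J. Blasiak, P. Hersh, *Combinatorics of multigraded Poincaré series for monomial rings*, J. Algebra 308 (2007), 73–90.
- [BDGMS] A. Boocher, A. D'Alì, E. Grifo, J. Montaño, A. Sammartano, *On the growth of deviations*, arXiv:1504.01066.
- [CF] P. Cartier, D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, 1969.
- [Cs] P. Csikvári, *Note on the smallest root of the independence polynomial*, Combin. Probab. Comput. 22 (2013).
- [Fr] R. Fröberg, *A study of graded extremal rings and of monomial rings*, Math. Scand. 51 (1982), 22–34.
- [Ge] D. Gemeda, *Multiplicative structure of finite free resolutions of ideals generated by monomials in an R-sequence*, thesis, Brandeis University, 1976.
- [GS] M. Goldwurm, M. Santini, *Clique polynomials have a unique root of smallest modulus*, Inform. Process. Lett. 75 (2000).
- [He] J. Herzog, *Algebra retracts and Poincaré series*, Manuscripta Math. 21 (1977).
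- [JL] D. Jorgensen, G. Leuschke, *On the growth of the Betti sequence of the canonical module*, Math. Z. 256 (2007).
- [Ki] K. Kimura, *On some problems concerning the growth of Betti numbers*, arXiv:2610.29309.
- [Le] J. Lescot, *Séries de Poincaré des modules multigradués sur les anneaux monomiaux*, in: Lecture Notes in Math. 1318, 1988.
- [SS] A. Scott, A. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005).
- [SV] L. Stanton, F. Vylegzhanin, *Anick's conjecture for polyhedral products*, arXiv:2506.15573.
- [Su] L.-C. Sun, *Growth of Betti numbers of modules over generalized Golod rings*, J. Algebra 199 (1998).
- [Vi] G. X. Viennot, *Heaps of pieces, I*, in: Lecture Notes in Math. 1234, 1986.
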